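\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\px}{\partial_{x}}

\begin{document}

\title[A short proof of propagation of regularity]
{A short proof of the propagation of regularity for the dispersion
generalized Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mendez proved that, for the dispersion generalized Benjamin--Ono equation,
regularity of the initial data on a right half-line travels to the left with
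infinite speed and is accompanied by a local gain of derivatives. We derive
this theorem from a single weighted energy estimate, in which each dyadic
frequency carries its own weight. The argument needs no induction on the
number of derivatives, no commutator expansion, no fractional Leibniz rule
and no pseudo-differential calculus. It treats integer and fractional
regularity together and applies to every positive order of dispersion.
\end{abstract}
\maketitle

\section{Introduction}

We consider real solutions of the initial value problem (IVP) for the
\emph{dispersion generalized Benjamin--Ono equation}
\begin{equation}\label{ivp}
\left\{
\begin{array}{ll}
\partial_{t}u-D_{x}^{a}\px u+u\px u=0, & x,t\in\R,\quad a=1+\alpha,\\
u(x,0)=u_{0}(x).&
\end{array}
\right.
\end{equation}
Here $D_x^{a}$ is the Fourier multiplier with symbol $|\xi|^{a}$. The Hilbert
transform $\Hi$ has symbol $-i\,\mathrm{sgn}\,\xi$, so that $D_x=\Hi\px$. The
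range $0<\alpha<1$ lies between the Benjamin--Ono equation ($\alpha=0$) and
the Korteweg--de Vries (KdV) equation ($\alpha=1$).

Isaza, Linares and Ponce \cite{ILP1} discovered that if a datum for KdV has
$m$ derivatives in $L^2$ on one right half-line, then at positive times the
solution has $m$ derivatives in $L^2$ on every right half-line. Their proof
uses Kato's smoothing identity \cite{Kato} with moving cutoffs, and an
induction in which the smoothing gained at one level controls the errors at
the next. The scheme was extended to the Benjamin--Ono equation in
\cite{ILP2} and to fractional regularity in \cite{KLPV}.

The case $0<\alpha<1$ is due to Mendez \cite{M1}. His induction takes two
steps for each derivative. The dispersive term is treated with the commutator
expansions of Ginibre and Velo \cite{GV}, and the nonlinear term with the
inequalities of Kato and Ponce \cite{KP} and of Li \cite{Li}. Later work
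covers weaker dispersion \cite{M2}, a two-dimensional model \cite{FMR} and
equations of Benjamin type \cite{GR}, again by means of commutator expansions
or pseudo-differential calculus.

Our purpose is to prove the theorem of \cite{M1} without the induction and
without these tools. As in \cite{M1}, solutions are taken in the class
\begin{equation}\label{class}
u\in C([0,T]:H^{s}(\R)),\qquad
\|u\|_{L^{\infty}_{T}H^{s}_x}+\|\px u\|_{L^{1}_{T}L^{\infty}_{x}}
\leq\Lambda<\infty .
\end{equation}
By a \emph{derivative of order} $\rho\geq0$ we mean a Fourier multiplier $A$
whose symbol is $A(\xi)=c_{\pm}|\xi|^{\rho}$ for $\pm\xi>0$, where
$|c_\pm|=1$. Thus $D_x^{\theta}\px^{j}$ and $\Hi D_x^{\theta}\px^{j}$ are
derivatives of order $j+\theta$. We first prove a general statement.

\begin{thmx}\label{A}
Let $a>0$ and $r>s>1/2$, and let $u$ be a real solution of \eqref{ivp}
satisfying \eqref{class}. Suppose that $A_{0}u_{0}\in L^{2}((x_{0},\infty))$
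for some $x_0\in\R$ and some derivative $A_{0}$ of order $r$. Then for every
derivative $A$ of order $\rho\in[0,r]$, every $v\geq0$ and all
$\tau>\epsilon>0$,
\begin{equation}\label{main}
\sup_{0\leq t\leq T}\int_{x_{0}+\epsilon-vt}^{\infty}|Au|^{2}\dd x
+\int_{0}^{T}\!\!\int_{x_{0}+\epsilon-vt}^{x_{0}+\tau-vt}
|D_{x}^{a/2}Au|^{2}\dd x\dd t\leq c,
\end{equation}
where $c$ depends only on $a,r,s,\rho,v,\epsilon,\tau,T,\Lambda$ and
$\|A_{0}u_{0}\|_{L^{2}((x_{0},\infty))}$.
\end{thmx}

The main theorem of \cite{M1} follows by choosing $A_0$ and $A$.

\begin{thmx}[Mendez \cite{M1}]\label{B}
Let $0<\alpha<1$, $s=\frac{3-\alpha}{2}$, $u_{0}\in H^{s}(\R)$ and $T>0$, and
let $u$ be the solution of \eqref{ivp} in the class \eqref{class}. Let
$m\geq2$ be an integer, $x_0\in\R$, $v\geq0$ and $\tau>\epsilon>0$.

{\rm(i)} If $\px^{m}u_{0}\in L^{2}((x_{0},\infty))$, then for $j=1,\dots,m$
\begin{multline*}
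\sup_{0\leq t\leq T}\int_{x_{0}+\epsilon-vt}^{\infty}(\px^{j}u)^{2}\dd x\\
+\int_{0}^{T}\!\!\int_{x_{0}+\epsilon-vt}^{x_{0}+\tau-vt}
\Big[\big(D_{x}^{\frac{\alpha+1}{2}}\px^{j}u\big)^{2}
+\big(D_{x}^{\frac{\alpha+1}{2}}\Hi\px^{j}u\big)^{2}\Big]\dd x\dd t\leq c .
\end{multline*}

{\rm(ii)} If $D_{x}^{\frac{1-\alpha}{2}}\px^{m}u_{0}\in L^{2}((x_{0},\infty))$,
then
\begin{multline*}
\sup_{0\leq t\leq T}\int_{x_{0}+\epsilon-vt}^{\infty}
\big(D_{x}^{\frac{1-\alpha}{2}}\px^{m}u\big)^{2}\dd x\\
+\int_{0}^{T}\!\!\int_{x_{0}+\epsilon-vt}^{x_{0}+\tau-vt}
\Big[(\px^{m+1}u)^{2}+(\Hi\px^{m+1}u)^{2}\Big]\dd x\dd t\leq c .
\end{multline*}
In each case $c$ depends only on $\alpha,m,v,\epsilon,\tau,T$, on
$\|u_{0}\|_{H^{s}}$, and on the $L^{2}((x_{0},\infty))$ norm in the
hypothesis.
\end{thmx}

The idea is as follows. The part $u_N$ of $u$ at frequency $N$ moves to the
left with speed comparable to $N^{a}$. For an increasing weight $\omega$,
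Kato's identity for $\int\omega u_N^2$ therefore contains a favourable term of
size $N^{a}\int\omega'u_N^{2}$. If $\omega$ is a cutoff, this term does not
control the errors near the edge of the support of $\omega'$, or beyond it,
and one is led to an induction. We use instead a weight $\omega_N$ with
\[
\omega_{N}'(x)=N^{2s}\big(N^{-1/2}+|x|\big)^{-p},\qquad p=1+4(r-s).
\]
It climbs from $O(N^{2s})$ on the left of the origin to about $N^{2r}$ on the
right. Hence $\sum_N\int\omega_Nu_N^2$ asks for $s$ derivatives on the left
and measures $r$ derivatives on the right. On the other hand, $\omega_N'$
never vanishes and is almost constant on the scale $1/N$. So each error
carries either the weight $\omega_N'$, and is absorbed by the favourable term,
or the weight $\omega_N$, and is handled by Gronwall's inequality.

Several ingredients are borrowed. The moving monotone weight comes from
\cite{Kato,ILP1}. Dyadic energy estimates controlled by
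$\|\px u\|_{L^1_TL^\infty_x}$ were used by Koch and Tzvetkov \cite{KT}.
Frequency-dependent power weights on dyadic pieces go back to Bony's
$2$-microlocal spaces \cite{Bony}, and frequency-adapted weights are used for
local smoothing in \cite{Nas}. Lemma \ref{lin} is an elementary inequality of
G\aa rding type. Identity \eqref{cet} is a variant of the commutator identity
of Constantin, E and Titi \cite{CET}. What we add is the observation that,
with the weights $\omega_N$, these ingredients prove the theorem in one step.

\begin{rem}\leavevmode
\begin{itemize}
\item[(I)] No result of \cite{M1} is used, and the proof of Theorem \ref{A} is
self-contained. Results on the Cauchy problem are quoted only in Proposition
\ref{cauchy}, to check that any $T$ is allowed in Theorem \ref{B} and that
$\Lambda$ is controlled by the datum.
\item[(II)] The dependence of $c$ on $m$ and $\tau$ is not displayed in
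\cite{M1}. A bound uniform in $\tau$ is impossible. For $u_0\in H^m(\R)$ it
would give $u(t)\in H^{m+a/2}(\R)$ for almost every $t$, and then
$u_0\in H^{m+a/2}(\R)$ by solving backward.
\end{itemize}
\end{rem}

Section 2 fixes the notation. Section 3 expresses local regularity in terms of
dyadic pieces, and Section 4 gives one estimate for the dispersive term and
one for the nonlinear term. Theorems \ref{A} and \ref{B} are proved in
Sections 5 and 6.

\section{Notation}

We write $\widehat f(\xi)=\int e^{-ix\xi}f(x)\dd x$ and
$\|f\|=\|f\|_{L^2(\R)}$. The notation $X\lesssim Y$ means $X\leq CY$. For a
Schwartz function $K$ we set $K^{N}(y)=NK(Ny)$.

The letters $N,M$ range over $1,2,4,\dots$. Fix a real even
$\psi\in C_0^\infty(\R)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.
Let $P_{\leq N}$ be the multiplier with symbol $\psi(\xi/N)$, and put
$P_1=P_{\leq1}$, $P_N=P_{\leq N}-P_{\leq N/2}$ for $N\geq 2$, and $f_N=P_Nf$.
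For $N\geq2$ we have $f_N=\Phi^N*f$, where
$\widehat\Phi(\xi)=\psi(\xi)-\psi(2\xi)$ vanishes unless $1/2<|\xi|<2$. For an
open interval $I$, possibly unbounded, let
\[
S_{\rho}(f;I)=\sum_{N}N^{2\rho}\|f_{N}\|_{L^{2}(I)}^{2},
\qquad I_\delta=I+(-\delta,\delta).
\]
This sum increases with $\rho$, and $S_\rho(f;\R)$ is comparable to
$\|f\|_{H^\rho}^2$.

For $p>0$, let $W(N,p)$ be the set of bounded, continuous, positive functions
$\omega$ with
\begin{equation}\label{slow}
\omega(x+y)\leq(1+\sqrt{N}\,|y|)^{p}\,\omega(x),\qquad x,y\in\R .
\end{equation}
We write $\|f\|_\omega=\|\sqrt\omega f\|$. If $\omega\in W(N,p)$, then
$\|f(\cdot-y)\|_\omega\leq(1+N|y|)^{p/2}\|f\|_\omega$, and Minkowski's
inequality gives
\begin{equation}\label{young}
\big\|\,|K^{N}|*|f|\,\big\|_{\omega}\leq
\|f\|_{\omega}\int|K(y)|(1+|y|)^{p/2}\dd y .
\end{equation}

\section{Preliminary}

The following local form of the Littlewood--Paley description of $H^\rho$ is
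standard. It lets us treat all derivatives of a given order together.

\begin{lem}\label{loc}
Let $A$ be a derivative of order $\rho\geq0$, $\delta>0$ and $f\in L^2(\R)$.
Then, with constants depending only on $\rho$ and $\delta$,
\begin{align}
S_{\rho}(f;I)&\lesssim\|f\|^{2}+\|Af\|_{L^{2}(I_\delta)}^{2},\label{loc1}\\
\|Af\|_{L^{2}(I)}^{2}&\lesssim\|f\|^{2}+S_{\rho}(f;I_\delta).\label{loc2}
\end{align}
\end{lem}

\begin{proof}
Fix an integer $n\geq\rho+1$. If $K$ is a Schwartz function and
$g\in H^{-n}(\R)$ vanishes on $I_\delta$, then
\begin{equation}\label{tail}
\|K^{N}*g\|_{L^{2}(I)}\lesssim N^{-n}\|g\|_{H^{-n}}.
\end{equation}
Indeed, on $I$ we may replace $K^N$ by $\zeta K^N$, where $\zeta$ is smooth,
vanishes near $0$ and equals $1$ for $|y|\geq\delta/2$. The derivatives of
$\zeta K^N$ of order at most $n$ are $O(N^{-n})$ in $L^1$, so its Fourier
transform is $O(N^{-n}(1+|\xi|)^{-n})$.

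In both inequalities the piece $f_1$ contributes $O(\|f\|^2)$, so let
$N\geq2$.

For \eqref{loc1}, take $\widehat K(\xi)=\widehat\Phi(\xi)/A(\xi)$, so that
$N^\rho f_N=K^N*Af$. Write $Af=h+g$, where $h\in L^2$ equals $Af$ on
$I_\delta$ and $0$ elsewhere. Plancherel's theorem gives
$\sum_N\|K^N*h\|^2\lesssim\|h\|^2$. To $g$ we apply \eqref{tail}, noting that
$\|g\|_{H^{-n}}\lesssim\|f\|+\|h\|$.

For \eqref{loc2}, take $\widehat K(\xi)=\chi(\xi)A(\xi)$, where
$\chi\in C_0^\infty(\R\setminus\{0\})$ equals $1$ on the support of
$\widehat\Phi$. Then
\[
Af_{N}=N^{\rho}K^{N}*(\mathbf 1_{I_\delta}f_{N})
+N^{\rho}K^{N}*(\mathbf 1_{\R\setminus I_\delta}f_{N}).
\]
The first terms have boundedly overlapping Fourier supports, so the square of
the $L^2$ norm of their sum is $O(S_\rho(f;I_\delta))$. By \eqref{tail} the
second terms are $O(N^{-1}\|f\|)$ in $L^2(I)$, which is summable.
\end{proof}

\section{The Linear and the Nonlinear Term}

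\subsection{The linear term}
Put $\kappa=4^{-a}$.

\begin{lem}\label{lin}
There is $N_0=N_0(a,p)$ with the following property. Let $N\geq N_0$, let
$\omega\in C^1(\R)$ be bounded with $\omega'\in W(N,p)$, and let $f\in L^2(\R)$
be real with $\widehat f$ supported in $N/2\leq|\xi|\leq2N$. Then
\[
2\int\omega f\,D_{x}^{a}\px f\dd x\leq
-\frac{\kappa}{2}N^{a}\int\omega'f^{2}\dd x .
\]
\end{lem}

\begin{proof}
The odd function $\xi|\xi|^a-\kappa\xi$ and its derivative are positive on
$[1/2,2]$. Hence there is a real even Schwartz function $q$ with
$0\leq\widehat q\in C_0^\infty(\R)$ such that
\[
\xi|\xi|^{a}-\kappa\xi=\int_{0}^{\xi}\widehat q(\eta)\dd\eta
=\int q(y)\frac{\sin (y\xi)}{y}\dd y,\qquad \tfrac12\leq|\xi|\leq2 .
\]
Replacing $\xi$ by $\xi/N$ and comparing symbols, we get
\[
N^{-a}D_{x}^{a}\px f(x)=\kappa f'(x)
+\int q^{N}(y)\frac{f(x+y)-f(x-y)}{2y}\dd y .
\]
The integral converges in $L^2_x$ because $f'\in L^2$. Multiply by $2\omega f$
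and integrate in $x$. For each $y$, change $x$ to $x+y$ in the term containing
$f(x-y)$. This gives
\begin{multline}\label{kato}
2N^{-a}\int\omega f\,D_{x}^{a}\px f\dd x=-\kappa\int\omega'f^{2}\dd x\\
-\iint q^{N}(y)\frac{\omega(x+y)-\omega(x)}{y}f(x)f(x+y)\dd x\dd y .
\end{multline}
The difference quotient is a value of $\omega'$ between $x$ and $x+y$. By
\eqref{slow} it is within a factor $(1+\sqrt N|y|)^p$ of both $\omega'(x)$ and
$\omega'(x+y)$. Therefore it equals
\[
\sqrt{\omega'(x)\,\omega'(x+y)}\,\big(1+\theta(x,y)\big),
\qquad|\theta(x,y)|\leq(1+\sqrt N|y|)^{p}-1 .
\]
Let $F=\sqrt{\omega'}f$. By Plancherel's theorem and the Cauchy--Schwarz
inequality, the double integral in \eqref{kato} is at least
\[
\frac1{2\pi}\int\widehat q(\xi/N)|\widehat F(\xi)|^{2}\dd\xi
-\|F\|^{2}\int|q(y)|\Big[\big(1+N^{-1/2}|y|\big)^{p}-1\Big]\dd y .
\]
The first term is nonnegative. The last integral tends to $0$ as $N\to\infty$
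by dominated convergence, so it is at most $\kappa/2$ for $N\geq N_0$.
\end{proof}

\subsection{The nonlinear term}
Put $R_N(f)=P_N(f\px f)-f\px f_N$.

\begin{lem}\label{non}
Let $N\geq8$ and $\omega\in W(N,p)$, and let $f\in L^2(\R)$ be Lipschitz.
Then, with a constant depending only on $p$,
\[
\|R_{N}(f)\|_{\omega}\lesssim\|f'\|_{L^{\infty}}
\sum_{M\geq N/4}\|f_{M}\|_{\omega}.
\]
\end{lem}

\begin{proof}
Write $\Delta_yf(x)=f(x-y)-f(x)$. Expanding the square and using
$\int(\Phi^N)'=0$, we find
\begin{equation}\label{cet}
R_{N}(f)=\frac12\int(\Phi^{N})'(y)\,(\Delta_{y}f)^{2}\dd y .
\end{equation}
Let $\ell=P_{\leq N/8}f$ and $h=f-\ell=\sum_{M\geq N/4}f_M$. The Fourier
transforms of $\ell$ and $\ell^2$ are supported in $|\xi|\leq N/2$, so
$R_N(\ell)=0$. Since $\|\ell'\|_{L^\infty}\lesssim\|f'\|_{L^\infty}$,
\[
\big|(\Delta_yf)^2-(\Delta_y\ell)^2\big|=|\Delta_y(f+\ell)|\,|\Delta_yh|
\lesssim\|f'\|_{L^\infty}\,|y|\,|\Delta_yh| .
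\]
Subtract \eqref{cet} for $\ell$ from \eqref{cet} for $f$. With
$K(y)=y\Phi'(y)$ we obtain the pointwise bound
\[
|R_{N}(f)|\lesssim\|f'\|_{L^{\infty}}\big(|K^{N}|*|h|+|h|\big).
\]
Now apply \eqref{young} and the triangle inequality.
\end{proof}

\section{Proof of Theorem \ref{A}}

Let $\delta=\epsilon/3$ and $U(x,t)=u(x+x_0-vt,t)$. Then $U$ satisfies
\eqref{class}, and
\begin{equation}\label{eqN}
\partial_{t}U_{N}=D_{x}^{a}\px U_{N}-(U+v)\px U_{N}-R_{N}(U).
\end{equation}
Since $s>1/2$, we have $|U|\lesssim\Lambda$ and $U^2\in C([0,T]:L^2)$. By the
equation, $U_N\in C^1([0,T]:H^k)$ for every $k$. Moreover $U(t)$ is Lipschitz
for almost every $t$. The computations below thus need no regularization of
the solution.

\medskip\noindent\emph{Step 1. The weights.}
Let $p=1+4(r-s)>1$. For $z\geq2\delta$ and $\mu\geq0$ define
\[
\omega_{N}(x)=N^{2s}\int_{-\infty}^{x-z}
\big(\mu+N^{-1/2}+|y|\big)^{-p}\dd y .
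\]
The parameter $\mu$ serves only to make the energy finite a priori. In this
section constants may depend on the quantities listed in Theorem \ref{A}, but
not on $N$, $z$ or $\mu$.

For $b\geq N^{-1/2}$ we have $b+|x|\leq(b+|x+y|)(1+\sqrt N|y|)$. Hence
$\omega_N'\in W(N,p)$, and by integration $\omega_N\in W(N,p)$. Since
$2s+\frac{p-1}{2}=2r$,
\begin{equation}\label{upper}
\omega_{N}\lesssim N^{2r}\ \text{ on }\R,\qquad
\omega_{N}\lesssim N^{2s}\ \text{ on }(-\infty,\delta].
\end{equation}
If $M\geq N/4$, then $M^{-1/2}\leq2N^{-1/2}$, and comparing the integrands
gives
\begin{equation}\label{compare}
\omega_{N}\leq2^{p}(N/M)^{2s}\,\omega_{M}.
\end{equation}

\medskip\noindent\emph{Step 2. The energy estimate.}
Let $\mu>0$ and
\[
e_{N}(t)=\|U_{N}(t)\|_{\omega_{N}},\qquad E(t)=\sum_{N}e_{N}(t)^{2}.
\]
As $\omega_N\lesssim\mu^{1-p}N^{2s}$, the function $E$ is bounded on $[0,T]$.
By \eqref{upper} and \eqref{loc1},
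\[
E(0)\lesssim\|u_{0}\|_{H^{s}}^{2}+S_{r}\big(U(0);(\delta,\infty)\big)
\lesssim\|u_{0}\|_{H^{s}}^{2}+\|A_{0}u_{0}\|_{L^{2}((x_{0},\infty))}^{2}
\leq C .
\]
Multiply \eqref{eqN} by $2\omega_NU_N$ and integrate by parts. For almost
every $t$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}e_{N}^{2}
&=2\int\omega_{N}U_{N}D_{x}^{a}\px U_{N}\dd x
+\int(U+v)\,\omega_{N}'U_{N}^{2}\dd x\\
&\quad+\int(\px U)\,\omega_{N}U_{N}^{2}\dd x
-2\int\omega_{N}U_{N}R_{N}(U)\dd x .
\end{align*}
Fix $N_1\geq\max(8,N_0)$ with $\frac\kappa4N_1^a\geq v+\sup|U|$, and let
$N\geq N_1$. Apply Lemma \ref{lin} to the first line, and Lemma \ref{non} and
\eqref{compare} to the second. The result is
\[
\frac{\mathrm d}{\mathrm dt}e_{N}^{2}
+\frac{\kappa}{4}N^{a}\int\omega_{N}'U_{N}^{2}\dd x
\leq C\|\px U\|_{L^{\infty}_x}\,e_{N}\sum_{M\geq N/4}(N/M)^{s}e_{M}.
\]
Integrate in time and sum over $N\geq N_1$. The Cauchy--Schwarz inequality,
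used for each fixed ratio $M/N$, gives
$\sum_N\sum_{M\geq N/4}(N/M)^se_Ne_M\lesssim E$. For the finitely many $N<N_1$
we simply use $\omega_N+\omega_N'\leq C$ and $\|U_N\|\leq C$. We arrive at
\[
E(t)+\frac{\kappa}{4}\sum_{N}N^{a}\int_{0}^{t}\!\!\int
\omega_{N}'U_{N}^{2}\dd x\dd t'
\leq C+C\int_{0}^{t}\|\px U(t')\|_{L^{\infty}_x}E(t')\dd t' .
\]
Gronwall's inequality yields
\begin{equation}\label{energy}
\sup_{0\leq t\leq T}\sum_{N}\int\omega_{N}U_{N}^{2}\dd x
+\sum_{N}N^{a}\int_{0}^{T}\!\!\int\omega_{N}'U_{N}^{2}\dd x\dd t\leq C .
\end{equation}
By monotone convergence, \eqref{energy} also holds for $\mu=0$.

\medskip\noindent\emph{Step 3. Conclusion.}
Take $\mu=0$. Restricting the integral to $|y|\leq N^{-1/2}$ shows that
\[
N^{2s}\int_{-1}^{0}\big(N^{-1/2}+|y|\big)^{-p}\dd y\geq2^{-p}N^{2r}.
\]
Consequently $\omega_N(x)\geq2^{-p}N^{2r}$ for $x\geq z$, and
$\int_{x}^{x+1}\omega_N'(x)\dd z\geq2^{-p}N^{2r}$ for $x\geq2\delta$. Use the
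first term of \eqref{energy} with $z=2\delta$, and integrate the second over
$z\in(2\delta,\tau+\delta+1)$. This gives
\[
\sup_{0\leq t\leq T}S_{r}\big(U(t);(2\delta,\infty)\big)
+\int_{0}^{T}S_{r+a/2}\big(U(t);(2\delta,\tau+\delta)\big)\dd t\leq C .
\]
Finally, apply \eqref{loc2} to $A$ on $I=(\epsilon,\infty)$ and to
$D_x^{a/2}A$ on $I=(\epsilon,\tau)$. This proves \eqref{main}. \qed

\begin{rem}
Theorem \ref{A} also holds for the nonlinearity $u^k\px u$,
$k\in\mathbb Z^+$. In \eqref{eqN} replace $U+v$ by $U^k+v$, and set
$R_N(f)=P_N(f^k\px f)-f^k\px f_N$. Then \eqref{cet} holds with
$G(f(x-y),f(x))$ in place of $\frac12(\Delta_yf)^2$, where
\[
G(X,Y)=\frac{X^{k+1}-Y^{k+1}}{k+1}-Y^{k}(X-Y).
\]
On bounded sets $|\nabla G|\lesssim|X-Y|$. Taking $\ell=P_{\leq N/L}f$ with a
dyadic $L\geq4(k+1)$, we obtain Lemma \ref{non} for $N\geq L$, with the sum
over $M>N/L$ and a constant that also depends on $k$ and $\|f\|_{L^\infty}$.
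In the rest of the proof only the constants change.
\end{rem}

\section{Proof of Theorem \ref{B}}

\subsection{The two estimates}
We apply Theorem \ref{A} with $a=1+\alpha$. Note that $1<s<3/2<m$.

For (i), take $r=m$ and $A_0=\px^m$, and let $A$ be $\px^j$ and $\Hi\px^j$ in
turn.

For (ii), take $r=m+\frac{1-\alpha}2$ and $A_0=D_x^{\frac{1-\alpha}2}\px^m$,
and let $A$ be $A_0$ and $\Hi A_0$ in turn. Here
$D_x^{a/2}A_0=\Hi\px^{m+1}$ and $D_x^{a/2}\Hi A_0=-\px^{m+1}$.

This proves both estimates, with $c$ depending on $\Lambda$ in place of
$\|u_0\|_{H^s}$.

\subsection{The time interval and the constant}
What remains is the following consequence of the known Cauchy theory. It does
not involve regularity on half-lines.

\begin{prop}\label{cauchy}
Let $0<\alpha<1$ and $s=\frac{3-\alpha}2$. For every real $u_0\in H^s(\R)$ and
every $T>0$, the IVP \eqref{ivp} has a unique solution in $C([0,T]:H^s(\R))$,
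and \eqref{class} holds with $\Lambda=\Lambda(\alpha,T,\|u_0\|_{H^s})$.
\end{prop}

\begin{proof}
We quote three facts from Molinet and Vento \cite{MV} (Theorem 1.1, the
paragraph before Corollary 1.1, and Proposition 3.1, in the numbering of the
arXiv version). They apply because $1<a<2$ and $s>a/2>1/2$.
\begin{itemize}
\item[(a)] The IVP is locally well-posed in $H^s$, with uniqueness in
$L^\infty_TH^s_x$ and a lifespan bounded below in terms of
$\|u_0\|_{H^{1-a/2}}$.
\item[(b)] The conservation laws bound $\beta=\sup_t\|u(t)\|_{H^{a/2}}$ in
terms of $\|u_0\|_{H^{a/2}}$.
\item[(c)] For $T\leq1$ one has $\|u\|_{L^\infty_TH^s_x}\lesssim
\|u_0\|_{H^s}+(1+\beta^2)\beta\,\|u\|_{L^\infty_TH^s_x}$.
\end{itemize}
By (a) and (b) the solution is unique and global. The scaling
$u\mapsto\lambda^au(\lambda x,\lambda^{a+1}t)$ with $\lambda\leq1$ multiplies
$\beta$ by at most $\lambda^{a-1/2}$. For small $\lambda$ the last term of (c)
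can therefore be absorbed. Iterating and scaling back, we get
$B:=\|u\|_{L^\infty_TH^s_x}\leq C(\alpha,T,\|u_0\|_{H^s})$.

To bound $\px u$ we use the Strichartz estimate of Kenig, Ponce and Vega
\cite[Theorem 2.1]{KPV},
\[
\big\|D_{x}^{\alpha/4}e^{tD_{x}^{a}\px}f\big\|_{L^{4}_{t}L^{\infty}_{x}}
\lesssim\|f\|,
\]
on short time intervals, as in \cite{KT}. If $I\subset[0,T]$ has length at
most $1/N$, Duhamel's formula and the algebra property of $H^s$ give
\begin{align*}
\|\px u_{N}\|_{L^{4}_{I}L^{\infty}_{x}}
&\lesssim N^{1-\frac\alpha4}\big(\|u_{N}\|_{L^{\infty}_{T}L^{2}_{x}}
+\|P_{N}(u^{2})\|_{L^{\infty}_{T}L^{2}_{x}}\big)\\
&\lesssim N^{1-\frac\alpha4-s}(B+B^{2}).
\end{align*}
At most $(1+T)N$ such intervals cover $[0,T]$. Since
$\frac54-\frac\alpha4-s=-\frac{1-\alpha}4$,
\[
\|\px u_{N}\|_{L^{4}_{T}L^{\infty}_{x}}\lesssim
(1+T)^{1/4}N^{-\frac{1-\alpha}{4}}(B+B^{2}).
\]
Summing over $N$ and using H\"older's inequality in time, we obtain
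$\|\px u\|_{L^1_TL^\infty_x}\lesssim(1+T)(B+B^2)$. This proves the
proposition, and with it Theorem \ref{B}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bony} J.-M. Bony, \emph{Second microlocalization and propagation of
singularities for semilinear hyperbolic equations}, in: Hyperbolic Equations
and Related Topics (Katata/Kyoto, 1984), Academic Press, 1986, 11--49.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture
on the energy conservation for solutions of Euler's equation}, Comm. Math.
Phys. \textbf{165} (1994), 207--209.

\bibitem{FMR} R. C. Freire, A. J. Mendez and O. Ria\~no, \emph{On some
regularity properties for the dispersive generalized
Benjamin--Ono--Zakharov--Kuznetsov equation}, arXiv:2009.01056.

\bibitem{GR} C. Garz\'on and O. Ria\~no, \emph{On Kato's smoothing effects for
KdV and Benjamin type equations}, arXiv:2605.30009.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Smoothing properties and existence
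of solutions for the generalized Benjamin--Ono equation}, J. Differential
Equations \textbf{93} (1991), 150--212.

\bibitem{ILP1} P. Isaza, F. Linares and G. Ponce, \emph{On the propagation of
regularity and decay of solutions to the $k$-generalized Korteweg--de Vries
equation}, Comm. Partial Differential Equations \textbf{40} (2015),
1336--1364.

\bibitem{ILP2} P. Isaza, F. Linares and G. Ponce, \emph{On the propagation of
regularities in solutions of the Benjamin--Ono equation}, J. Funct. Anal.
\textbf{270} (2016), 976--1000.

\bibitem{Kato} T. Kato, \emph{On the Cauchy problem for the (generalized)
Korteweg--de Vries equation}, in: Studies in Applied Mathematics, Adv. Math.
Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler
and Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{41} (1988),
891--907.

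\bibitem{KLPV} C. E. Kenig, F. Linares, G. Ponce and L. Vega, \emph{On the
regularity of solutions to the $k$-generalized Korteweg--de Vries equation},
Proc. Amer. Math. Soc. \textbf{146} (2018), 3759--3766.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals
and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40}
(1991), 33--69.

\bibitem{KT} H. Koch and N. Tzvetkov, \emph{On the local well-posedness of the
Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. \textbf{2003},
no.~26, 1449--1464.

\bibitem{Li} D. Li, \emph{On Kato--Ponce and fractional Leibniz}, Rev. Mat.
Iberoam. \textbf{35} (2019), 23--100.

\bibitem{M1} A. J. Mendez, \emph{On the propagation of regularity for
solutions of the dispersion generalized Benjamin--Ono equation}, Anal. PDE
\textbf{13} (2020), 2399--2440; arXiv:1901.00823.

\bibitem{M2} A. J. Mendez, \emph{On the propagation of regularity for
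solutions of the fractional Korteweg--de Vries equation}, arXiv:1902.08296.

\bibitem{MV} L. Molinet and S. Vento, \emph{Improvement of the energy method
for strongly nonresonant dispersive equations and applications}, Anal. PDE
\textbf{8} (2015), 1455--1495; arXiv:1409.4525.

\bibitem{Nas} A. C. Nascimento, \emph{On the local well-posedness of the
Benjamin--Ono--Zakharov--Kuznetsov equation}, arXiv:2609.02423.

\end{thebibliography}

\end{document}
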